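\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{{\bf Z}}
\newcommand{\p}{{\bf p}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\claim}[1]{\vskip 10pt\noindent{\bf Claim #1:}}
\newcommand{\pfclaim}[1]{\vskip 6pt\noindent{\bf Proof of Claim #1:}}

\begin{document}
\title[A core class of non-free groups]{A core class of non-free abelian
groups and the Baer-Specker group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in ZFC that every non-free almost free abelian group of cardinality
$\kappa$ contains a non-free $\kappa$-separable subgroup with an explicit
presentation. For $\kappa\leq2^{\aleph_0}$ this subgroup is isomorphic to a pure
subgroup of the Baer-Specker group. The same construction characterises the pairs
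of torsion-free groups which are almost disjoint. As an application, the existence
of $2^\kappa$ pairwise almost disjoint non-free almost free groups of cardinality
$\kappa=\aleph_{\omega+1}$ is independent of ZFC, relative to a supercompact
cardinal.
\end{abstract}
\thispagestyle{empty}

\maketitle

Our main result finds a non-free subgroup of one special form inside every
non-free abelian group whose countable subgroups are free.

\begin{theorem}\label{core}
Let $G$ be a non-free $\aleph_1$-free abelian group, and let $\kappa$ be the least
cardinality of a non-free subgroup of $G$. Then $G$ has a non-free subgroup $H$ of
cardinality $\kappa$ such that:\hfil\break
(1.1)\quad $H$ is $\kappa$-separable;\hfil\break
(1.2)\quad $H$ is a core group: it is obtained from groups of finite rank by
iterating the gluing operation defined below;\hfil\break
(1.3)\quad if $\kappa\leq2^{\aleph_0}$, then $H$ is isomorphic to a pure subgroup
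of the Baer-Specker group $\Z^\omega$.
\end{theorem}

All groups in this paper are abelian. A group $G$ is $\kappa$-free if its
subgroups of cardinality less than $\kappa$ are free, and almost free if it is
uncountable and $|G|$-free. It is $\kappa$-separable if each subset of cardinality
less than $\kappa$ lies in a free direct summand. Two groups are almost disjoint
if no non-free group embeds in both.

Blass and Irwin \cite{BI} asked whether the almost free groups of cardinality
$\aleph_1$ have a core class, that is, a well-behaved class of non-free groups
with a member inside each non-free one. Such a class cannot be small, since Kolman
and Shelah \cite{KS} found $2^{\aleph_1}$ pairwise almost disjoint non-free pure
subgroups of $\Z^\omega$ of cardinality $\aleph_1$. Theorem \ref{core} supplies a
core class for all cardinalities at once, and up to the continuum it places that
class among the pure subgroups of $\Z^\omega$. It also strengthens the next
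theorem, by which Shelah solved a problem of Eklof and Mekler (Problem A.3 in
\cite{EM}).

\begin{theorem}\cite{Sh96}\label{shelah}
If there is a non-free almost free group of cardinality $\kappa$, then there is a
non-free $\kappa$-separable group of cardinality $\kappa$.
\end{theorem}

Shelah builds the second group from a combinatorial object, a $\lambda$-system
\cite{Sh85}, extracted from the first. By Theorem \ref{core}, the second group can
be found inside the first. Our proof does not use Theorem \ref{shelah}, and so
gives a short new proof of it.

Eklof, Mekler and Shelah \cite{EMS} proved that quotient-equivalent non-free
groups are never almost disjoint. This is the closest predecessor of our second
result, which gives a necessary and sufficient condition.

\begin{theorem}\label{crit}
Let $A$ and $B$ be torsion-free groups of regular uncountable cardinality
$\kappa$, with $\kappa$-filtrations $\langle A_\alpha:\alpha<\kappa\rangle$ and
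$\langle B_\alpha:\alpha<\kappa\rangle$. Then $A$ and $B$ are almost disjoint if
and only if both of the following hold:\hfil\break
(3.1)\quad $A_\alpha$ and $B_\alpha$ are almost disjoint for all
$\alpha<\kappa$;\hfil\break
(3.2)\quad for all $\delta$ in some club, $A_\beta/A_\delta$ and
$B_\beta/B_\delta$ are almost disjoint whenever $\delta<\beta<\kappa$.
\end{theorem}

Together with singular compactness and Pontryagin's criterion, this reduces almost
disjointness of torsion-free groups, by recursion on cardinality, to the case of
finite rank. For $A=B$ it is the usual criterion for freeness.

Let $\mathrm{D}(\kappa)$ be the statement that there are $2^\kappa$ pairwise almost
disjoint non-free almost free groups of cardinality $\kappa$. Instances of
$\mathrm{D}(\kappa)$ were obtained under various set-theoretic hypotheses in
\cite{EMS}, and the family in \cite{KS} witnesses $\mathrm{D}(\aleph_1)$ in ZFC.
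One may ask whether $\mathrm{D}(\kappa)$ holds whenever there is a non-free almost
free group of cardinality $\kappa$. Magidor and Shelah \cite{MS} proved in ZFC that
there is such a group for $\kappa=\aleph_{\omega+1}$, and Theorem \ref{crit} lets
us show that the answer can be negative there.

\begin{theorem}\label{indep}
(4.1)\quad $\mathrm{D}(\aleph_n)$ holds for $1\leq n<\omega$, and
$\mathrm{D}(\aleph_{\omega+1})$ holds if $V=L$.\hfil\break
(4.2)\quad If a supercompact cardinal is consistent with ZFC, then it is consistent
that there is no family of $2^{\aleph_{\omega+1}}$ pairwise almost disjoint
non-free groups of cardinality at most $\aleph_{\omega+1}$.
\end{theorem}

The point of this theorem is (4.2). Part (4.1) follows the ideas of \cite{EMS} and
\cite{KS}, and we claim no novelty for it. It is included to show that
$\mathrm{D}(\aleph_{\omega+1})$ is independent and that no smaller cardinal would
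do.

For background we refer to \cite{EM} and \cite{J}. If $\kappa$ is regular and
uncountable, a $\kappa$-filtration of a set (or group) is a continuous increasing
chain, of length $\kappa$, of subsets (or subgroups) of cardinality less than
$\kappa$ which exhaust it. Any two agree on a club. We write $f|\alpha$ for
restriction. We use without comment that subgroups of free groups are free, and
we need three further standard facts.

\begin{theorem}\label{facts}
(a) (Pontryagin; see \cite{EM}) A countable torsion-free group is free if its
subgroups of finite rank are free.\hfil\break
(b) \cite{Sh75} An almost free group of singular cardinality is free.\hfil\break
(c) \cite[IV.1.7]{EM} Let $G$ be almost free of regular cardinality $\kappa$, with
a $\kappa$-filtration $\langle G_\alpha:\alpha<\kappa\rangle$. Then $G$ is free if
and only if $\{\alpha:G/G_\alpha$ is not $\kappa$-free$\}$ is non-stationary.
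\end{theorem}

The first lemma plays the part which the Engelking-Kar\l owicz theorem plays in
\cite{KS}.

\begin{lemma}\label{EK}
If $F$ is free and $|F|\leq2^{\aleph_0}$, there are homomorphisms
$\theta_m:F\to\Z$ $(m<\omega)$ such that, for every prime $p$ and every
$v\in F\setminus pF$, some $\theta_m(v)$ is not divisible by $p$.
\end{lemma}

\begin{proof}
Index a basis of $F$ by a subset of ${}^\omega2$, and extend linearly the
characteristic functions of the countably many clopen sets. Every non-zero
coordinate of $v$ is the value at $v$ of one of these homomorphisms.
\end{proof}

Let $\mu$ be regular and uncountable. Call $G$ a {\em $\mu$-limit} if
$G\cong P/\bigcup_{i<\mu}N_i$ for some group $P$ and some increasing chain of
subgroups $N_i$ such that every $P/N_i$ is free.

\begin{lemma}\label{limit}
Let $G$ be a $\mu$-limit.\hfil\break
(a) Every subgroup of $G$ is a $\mu$-limit.\hfil\break
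(b) If $|G|<\mu$, then $G$ is free.\hfil\break
(c) If $|G|=\kappa>\mu$ is regular and $\langle G_\alpha:\alpha<\kappa\rangle$ is
a $\kappa$-filtration, then $G/G_\delta$ is a $\mu$-limit for all $\delta$ in a
club.
\end{lemma}

\begin{proof}
If $P'\leq P$ has image $G'$ in $G$, then $P'$ and the subgroups $N_i\cap P'$ show
that $G'$ is a $\mu$-limit. This proves (a), and lets us assume that
$|P|\leq|G|+\aleph_0$. In (b) the chain is then eventually constant, so $G$ is
one of the groups $P/N_i$.

For (c), fix a $\kappa$-filtration $\langle P_\alpha:\alpha<\kappa\rangle$ of $P$
and a basis of each $P/N_i$. As $\mu<\kappa$, there is a club of $\delta$ for which
the image of $P_\delta$ in $G$ is $G_\delta$, and its image in each $P/N_i$ is
spanned by part of the chosen basis. For these $\delta$, each $P/(P_\delta+N_i)$ is
free, and $G/G_\delta\cong P/\bigcup_{i<\mu}(P_\delta+N_i)$.
\end{proof}

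We now define the core groups. A {\em scheme} $\p$ consists of a free group $U$, a
set $\Lambda$ and, for each $(\zeta,n)\in\Lambda\times\omega$, a positive integer
$q_{\zeta,n}$ and an element $x_{\zeta,n}$ of $U$. Put
$$
L=U\oplus\bigoplus_{\zeta,n}\Z y_{\zeta,n},\qquad
D=U\oplus\bigoplus_\zeta\Z y_{\zeta,0},\qquad
k_{\zeta,n}=q_{\zeta,n}y_{\zeta,n+1}-y_{\zeta,n}-x_{\zeta,n}.
$$
The $k_{\zeta,n}$ are independent modulo $D$, so they form a basis of a subgroup
$K$ of $L$ with $K\cap D=0$. The group of the scheme is $H(\p)=L/K$. It is an
extension of $U$ by a direct sum of subgroups of ${\bf Q}$, hence torsion-free,
and $H(\p)/D$ is torsion. Therefore a homomorphism on $H(\p)$ is injective as soon
as it is injective on $D$. Note also that $|L|=|H(\p)|$.

For an infinite regular cardinal $\mu$, a {\em $\mu$-grading} of $\p$ is a function
$g:\Lambda\times\omega\to\mu$ such that for each $i<\mu$ there is a homomorphism
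$\pi_i:L\to K$ with
$$
\pi_i(k_{\zeta,n})=k_{\zeta,n}\ \text{ if }g(\zeta,n)\leq i,\qquad
\pi_i(k_{\zeta,n})=0\ \text{ if }g(\zeta,n)>i.
$$
Every scheme has the $\aleph_0$-grading $g(\zeta,n)=n$. Indeed, let $\pi_i$ vanish
on $U$ and on the $y_{\zeta,n}$ with $n>i$, and for $n\leq i$ put
$\pi_i(y_{\zeta,n})=q_{\zeta,n}\pi_i(y_{\zeta,n+1})-k_{\zeta,n}$ by downward
recursion.

Let $\kappa$ be regular and uncountable, let $S\subseteq\kappa$ be a stationary set
of non-zero limit ordinals, and for $\delta\in S$ let $\p_\delta$ be a scheme whose
group $R_\delta=H(\p_\delta)$ is non-free and of cardinality less than $\kappa$. We
write $U_\delta,\Lambda_\delta,L_\delta,D_\delta,K_\delta$ for the objects attached
to $\p_\delta$. We take the sets $\Lambda_\delta$ to be disjoint, with union
$\Lambda$. Suppose that each $\zeta\in\Lambda_\delta$ is given a {\em label}
$\ell_\zeta:\omega\to\delta$. Call $s(\zeta,n)=\ell_\zeta|(n+1)$ the {\em node} of
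$(\zeta,n)$. Let $T$ be the set of all nodes and $W$ the free group on
$\{w_s:s\in T\}$.

The {\em gluing} of these data is the scheme with free group
$W\oplus\bigoplus_\delta U_\delta$, index set $\Lambda$, the same integers
$q_{\zeta,n}$, and the elements $x_{\zeta,n}+w_{s(\zeta,n)}$. So its group is
$H=L/K$, where $L=W\oplus\bigoplus_\delta L_\delta$ and $K$ has the basis
$$
k'_{\zeta,n}=k_{\zeta,n}-w_{s(\zeta,n)}.
$$
We denote by $\tau:\bigoplus_\delta K_\delta\to W$ the homomorphism sending
$k_{\zeta,n}$ to $w_{s(\zeta,n)}$.

Let $H_\alpha$ be the subgroup of $H$ generated by the $w_s$ with
$s\in T\cap{}^{\omega>}\alpha$ and the images of the $L_\delta$ with
$\delta<\alpha$. These subgroups form a $\kappa$-filtration. For $\delta\in S$, the
map $L_\delta\to H/H_\delta$ kills $K_\delta$. The induced map
$R_\delta\to H/H_\delta$ has a left inverse, obtained by killing $W$ and all the
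other $L_\varepsilon$. If $H$ were free, $H/H_\delta$ would be free for all
$\delta$ in a club. Hence {\em the group of a gluing is non-free}, and it has
cardinality $\kappa$.

The {\em core schemes} form the least class which contains the schemes whose groups
are non-free of finite rank and is closed under gluing. Their groups are the
{\em core groups}. They have the same general shape as the groups usually built
from tree-like ladder systems and $\lambda$-systems (see \cite{EM}, \cite{Sh85}).
What we exploit is the freedom in choosing the labels.

Say that the labels {\em record} a function $f$ on $\Lambda\times\omega$ if
$f(\zeta,n)$ depends only on the node $s=s(\zeta,n)$. We then write $f_s$ for this
value. Say that $f$ is {\em regressive} if there is a $\kappa$-filtration
$\langle X_\alpha:\alpha<\kappa\rangle$ of some set $X$ such that
$f(\zeta,n)\in X_\delta$ whenever $\zeta\in\Lambda_\delta$. For example, every
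function with fewer than $\kappa$ values is regressive.

\begin{lemma}\label{record}
Given $\langle\p_\delta:\delta\in S\rangle$ and finitely many regressive functions,
we can remove a non-stationary set from $S$ and then choose labels which record all
of them.
\end{lemma}

\begin{proof}
The tuple $f$ of the given functions is regressive, say with respect to
$\langle X_\alpha:\alpha<\kappa\rangle$. Fix an injection $e:X\to\kappa$. Keep
those $\delta\in S$ which lie in the club $\{\delta:e[X_\delta]\subseteq\delta\}$,
and put $\ell_\zeta(n)=e(f(\zeta,n))$.
\end{proof}

Each of the next three lemmas obtains a property of $H$ by recording suitable
regressive functions. By Lemma \ref{record}, the properties can be combined. The
first lemma is the key step.

\begin{lemma}\label{embed}
Let $\langle G_\alpha:\alpha<\kappa\rangle$ be a strictly increasing
$\kappa$-filtration of a torsion-free group $G$ by pure subgroups. Suppose that for
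each $\delta\in S$ the homomorphism $\varphi_\delta:L_\delta\to G_{\delta+1}$
lifts an embedding of $R_\delta$ in $G_{\delta+1}/G_\delta$. For
$\zeta\in\Lambda_\delta$ put $a(\zeta,n)=\varphi_\delta(k_{\zeta,n})\in G_\delta$.
If the labels record the regressive functions $q$ and $a$, then $H$ embeds in $G$.
\end{lemma}

\begin{proof}
For $s\in T$ let $s^-$ be $s$ without its last term. Assign to the nodes pairwise
disjoint unbounded sets of successor ordinals below $\kappa$. By recursion on the
length of $s$, choose $h(s)$ in the set assigned to $s$, so large that
$a_s\in G_{h(s)}$ and, if $s^-\neq\emptyset$, $h(s)>h(s^-)$. Pick
$z_s\in G_{h(s)+1}\setminus G_{h(s)}$, and put $z_\emptyset=0$. Define
$\Phi:L\to G$ to agree with $\varphi_\delta$ on $U_\delta$ and to satisfy
$$
\Phi(y_{\zeta,n})=\varphi_\delta(y_{\zeta,n})+z_{\ell_\zeta|n}\quad
(\zeta\in\Lambda_\delta),\qquad
\Phi(w_s)=a_s+q_sz_s-z_{s^-}.
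$$
For $s=s(\zeta,n)$ we get
$\Phi(k'_{\zeta,n})=a_s+q_sz_s-z_{s^-}-\Phi(w_s)=0$. So $\Phi$ induces a
homomorphism $H\to G$, and it suffices to check that $\Phi$ is injective on
$$
D=\bigoplus_{s\in T}\Z w_s\oplus\bigoplus_{\delta\in S}D_\delta.
$$

Give the summand $\Z w_s$ the level $h(s)$, and the summand $D_\delta$ the level
$\delta$. All these levels are distinct. We claim that $\Phi$ maps the summand of
level $\beta$ into $G_{\beta+1}$, and is injective on it modulo $G_\beta$. For
$D_\delta$ this holds because $\Phi$ agrees there with $\varphi_\delta$. For
$\Z w_s$ it holds because $\Phi(w_s)\equiv q_sz_s$ modulo the pure subgroup
$G_{h(s)}$. Now if $0\neq d\in D$ and $\beta$ is the highest level at which $d$
has a non-zero component, then $\Phi(d)\notin G_\beta$.
\end{proof}

For each $\delta\in S$, fix a strictly increasing continuous cofinal function
$\eta_\delta:\cf\delta\to\delta$ with $\eta_\delta(0)=0$. Put $R_\delta=0$ for
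$\delta\notin S$.

\begin{lemma}\label{sep}
Suppose that each $\p_\delta$ has a $\cf(\delta)$-grading $g_\delta$, and that the
labels record the regressive function
$\gamma(\zeta,n)=\eta_\delta(g_\delta(\zeta,n))$, $\zeta\in\Lambda_\delta$. If $H$
is $\kappa$-free, then:\hfil\break
(a) $H$ is $\kappa$-separable;\hfil\break
(b) the gluing has a $\kappa$-grading;\hfil\break
(c) for all $\delta$ in a club, $H/H_\delta$ is the direct sum of $R_\delta$ and a
$\kappa$-free group.
\end{lemma}

\begin{proof}
Fix $\alpha<\kappa$. Let $W^\alpha$ be spanned by the $w_s$ with
$\gamma_s\leq\alpha$, and let $\sigma:W\to W^\alpha$ be the coordinate projection.
Put $L^\alpha=W^\alpha\oplus\bigoplus_{\delta\leq\alpha}L_\delta$, and let
$K^\alpha$ be spanned by the $k'_{\zeta,n}$ with $\zeta\in\Lambda_\delta$,
$\delta\leq\alpha$. Then $K^\alpha\subseteq L^\alpha$.

Define a retraction $r:L\to L^\alpha$ as follows. On $W$ it is $\sigma$, and on
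$L_\delta$ for $\delta\leq\alpha$ it is the identity. For $\delta>\alpha$ there is
a largest $i$ with $\eta_\delta(i)\leq\alpha$. On $L_\delta$ let
$r=\sigma\tau\pi_i$, where $\pi_i:L_\delta\to K_\delta$ comes from the grading
$g_\delta$.

Let $\delta>\alpha$, $\zeta\in\Lambda_\delta$ and $s=s(\zeta,n)$. If
$g_\delta(\zeta,n)\leq i$, then $\gamma_s\leq\alpha$, and $r$ sends both
$k_{\zeta,n}$ and $w_s$ to $w_s$. Otherwise $\gamma_s>\alpha$, and $r$ sends both
to $0$. In either case $r(k'_{\zeta,n})=0$. Thus $r(K)=K^\alpha$, and $r$ induces a
retraction of $H$ onto a subgroup $H^\alpha\cong L^\alpha/K^\alpha$.

Fewer than $\kappa$ of the $w_s$ occur in the generators of $K^\alpha$. So
$H^\alpha$ is the direct sum of a free group and a subgroup of $H$ of cardinality
less than $\kappa$, and is therefore free. Every subset of $H$ of cardinality less
than $\kappa$ lies in some $H^\alpha$, which gives (a).

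Since $L^\alpha/K^\alpha$ is free, there is a retraction
$\rho:L^\alpha\to K^\alpha$. The maps $\rho r$, one for each $\alpha$, show that
the function with value $\delta$ on $\Lambda_\delta\times\omega$ is a
$\kappa$-grading. This is (b).

Finally, for all $\delta$ in a club we have $\gamma_s<\delta$ for every node
$s\in{}^{\omega>}\delta$. For such $\delta$, $H_\delta\subseteq H^\delta$. Killing
the generators of $H_\delta$ in the presentation $L^\delta/K^\delta$ leaves the
direct sum of $R_\delta$ and a free group. A complement of $H^\delta$ in $H$ is
$\kappa$-free, and (c) follows.
\end{proof}

\begin{lemma}\label{specker}
Suppose that $\kappa\leq2^{\aleph_0}$. There is a function $b$ on
$\Lambda\times\omega$ with countable range and the following property. If we glue
along a stationary subset of $S$ with labels which record $b$, and the resulting
group $H$ is $\aleph_1$-free, then $H$ is isomorphic to a pure subgroup of
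$\Z^\omega$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{EK} to $F=\bigoplus_\delta U_\delta$ to get homomorphisms
$\theta_m$. Choose distinct $t_\zeta\in{}^\omega2$ for $\zeta\in\Lambda$, and put
$$
b(\zeta,n)=\big(t_\zeta|n,\ \langle\theta_m(x_{\zeta,n}):m\leq n\rangle\big).
$$
Shrinking $S$ replaces $F$ by a direct summand, on which the $\theta_m$ keep their
property. Suppose that the labels record $b$, and apply Lemma \ref{EK} to $W$ to
get homomorphisms $\sigma_m$.

We define two countable families of homomorphisms $H\to\Z$. In each case we give
the values on $F$, on $W$, and on $y_{\zeta,n}$ for large $n$. The remaining values
are then determined by downward recursion from the relations
$$
y_{\zeta,n}=q_{\zeta,n}y_{\zeta,n+1}-x_{\zeta,n}-w_{s(\zeta,n)}.\eqno(\dagger)
$$
The map $\chi_{m,N}$ is zero on $F$, on the $y_{\zeta,n}$ with $n>N$, and on the
$w_s$ with $s$ of length greater than $N+1$. It agrees with $\sigma_m$ on the other
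$w_s$. The map $\psi_m$ agrees with $\theta_m$ on $F$. For $n\geq m$ it sends
$y_{\zeta,n}$ to $0$ and $w_{s(\zeta,n)}$ to $-\theta_m(x_{\zeta,n})$, which is
unambiguous because $b$ is recorded. It is zero on the other $w_s$. Both maps
respect all the relations $(\dagger)$.

Let $p$ be a prime and $h\in H\setminus pH$. Using $(\dagger)$, for some finite
$I\subseteq\Lambda$ and every large enough $N$ we can write
$$
h=v+w+\sum_{\zeta\in I}c_\zeta y_{\zeta,N},
$$
where $v\in F$ and $w\in W$ involves only nodes of length at most $N$. Take $N$ so
large that the $t_\zeta|N$ $(\zeta\in I)$ are distinct. Then the nodes
$s(\zeta,N)$ $(\zeta\in I)$ are distinct, and they have length $N+1$. We have
$\chi_{m,N}(h)=\sigma_m(w')$, where $w'=w-\sum_{\zeta\in I}c_\zeta w_{s(\zeta,N)}$.
If $w'\notin pW$, then some $\chi_{m,N}(h)$ is not divisible by $p$. If $w'\in pW$,
then $p$ divides $w$ and all the $c_\zeta$. In that case $h\equiv v$ modulo $pH$,
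so $v\notin pF$ and some $\psi_m(h)$ is not divisible by $p$.

Let $\Theta:H\to\Z^\omega$ have these countably many homomorphisms as coordinates.
We have shown that $\Theta^{-1}(p\Z^\omega)=pH$ for every prime $p$, so the image
of $\Theta$ is pure. As $H$ is $\aleph_1$-free, each non-zero element of $H$ is a
non-zero multiple of an element outside $2H$. Hence $\Theta$ is injective.
\end{proof}

\vskip 10pt
\noindent We are ready for the proof of Theorem \ref{core}.

\begin{proof}
Say that $\mu$ {\em suits} a group $G$ if either $\mu=\aleph_0$, or $\mu$ is
regular and uncountable and $G$ is a $\mu$-limit. We prove the following by
induction on the infinite cardinal $\kappa$, and obtain the theorem on the way.
\vskip 6pt
\noindent$(*)_\kappa$: If $G$ is a non-free torsion-free group of cardinality
$\kappa$ and $\mu$ suits $G$, then there is a core scheme $\p$ with a $\mu$-grading
such that $H(\p)$ embeds in $G$.

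\claim{1} $(*)_{\aleph_0}$ holds.

\pfclaim{1} By Lemma \ref{limit}(b), $\mu=\aleph_0$. By Theorem \ref{facts}(a), $G$
has a non-free subgroup $Q$ of finite rank, and we take the rank to be minimal. Let
$U$ be a pure subgroup of $Q$ of corank one. Then $U$ is free, and $Q/U$ is the
union of a chain of infinite cyclic groups. So we may choose $y_n\in Q\setminus U$
and positive integers $q_n$ such that the $y_n$ generate $Q$ modulo $U$ and
$x_n=q_ny_{n+1}-y_n\in U$. These data form a scheme $\p$ with $|\Lambda|=1$. The
natural map $H(\p)\to Q$ is onto, and is injective on $D$, so it is an
isomorphism. Like every scheme, $\p$ has an $\aleph_0$-grading.
\vskip 10pt

Now let $\kappa$ be uncountable, assume $(*)_\lambda$ for all infinite
$\lambda<\kappa$, and let $G$ be non-free and torsion-free of cardinality $\kappa$.
If $G$ has a smaller non-free subgroup, the conclusion of $(*)_\kappa$ follows from
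Lemma \ref{limit}(a) and the induction hypothesis. So suppose that $G$ is almost
free. Then $\kappa$ is regular by Theorem \ref{facts}(b).

Choose by recursion a strictly increasing $\kappa$-filtration of $G$ by pure
subgroups such that $G_{\alpha+1}/G_\alpha$ is non-free whenever $G/G_\alpha$ is
not $\kappa$-free. By Theorem \ref{facts}(c), the set $E$ of those $\alpha$ for
which $G/G_\alpha$ is not $\kappa$-free is stationary.

\claim{2} There is a stationary set $S\subseteq E$ of non-zero limit ordinals such
that $\cf\delta$ suits $G_{\delta+1}/G_\delta$ for every $\delta\in S$.

\pfclaim{2} If the members of $E$ of cofinality $\omega$ form a stationary set,
take it for $S$. Otherwise $\kappa\setminus E$ is unbounded, and we let $S$ consist
of the members of $E$ which are limit points of $\kappa\setminus E$. Given
$\delta\in S$, choose an increasing sequence $\langle\alpha_i:i<\cf\delta\rangle$
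in $\kappa\setminus E$ which is cofinal in $\delta$. Each
$G_{\delta+1}/G_{\alpha_i}$ is free, and $G_\delta$ is the union of the
$G_{\alpha_i}$, as required.

\claim{3} There is a core scheme with a $\kappa$-grading whose group $H$ has
cardinality $\kappa$, embeds in $G$, and satisfies (1.1) and (1.3).

\pfclaim{3} For $\delta\in S$, the group $G_{\delta+1}/G_\delta$ is non-free,
torsion-free, and of cardinality less than $\kappa$. By Claim 2 and the induction
hypothesis, it contains a copy of the group of a core scheme $\p_\delta$ with a
$\cf(\delta)$-grading. Since $L_\delta$ is free, the embedding lifts to a
homomorphism $\varphi_\delta:L_\delta\to G_{\delta+1}$.

By Lemma \ref{record}, after shrinking $S$ we may choose labels which record $q$,
the functions $a$ and $\gamma$ of Lemmas \ref{embed} and \ref{sep} and, if
$\kappa\leq2^{\aleph_0}$, the function $b$ of Lemma \ref{specker}. Let $H$ be the
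group of the gluing. By Lemma \ref{embed}, $H$ embeds in $G$. Consequently $H$ is
$\kappa$-free, and Lemmas \ref{sep} and \ref{specker} give the remaining
assertions.

\claim{4} The conclusion of $(*)_\kappa$ holds for $G$.

\pfclaim{4} Let $\mu$ suit $G$. By Lemma \ref{limit}(b), $\mu\leq\kappa$. If $\mu$
is $\aleph_0$ or $\kappa$, use the scheme of Claim 3. Suppose that
$\aleph_0<\mu<\kappa$. By Lemma \ref{limit}(a) and (c), there is a stationary set
$S'\subseteq E$ of non-zero limit ordinals such that $G_{\delta+1}/G_\delta$ is a
$\mu$-limit for $\delta\in S'$. By the induction hypothesis, this quotient contains
a copy of the group of a core scheme $\p_\delta$ with a $\mu$-grading $g_\delta$.
Lemmas \ref{record} and \ref{embed} give a gluing of these schemes whose group
embeds in $G$.

The union of the $g_\delta$ is a $\mu$-grading of the gluing. Indeed, for $i<\mu$
let $\pi_i$ be zero on $W$, and on $L_\delta$ let it be the map $L_\delta\to
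K_\delta$ given by $g_\delta$ and $i$, followed by
$k_{\zeta,n}\mapsto k'_{\zeta,n}$.
\vskip 10pt

This finishes the induction. Theorem \ref{core} is Claim 3, applied to a non-free
subgroup of least cardinality.
\end{proof}

\vskip 10pt
\noindent Next comes the proof of Theorem \ref{crit}.

\begin{proof}
Let $E$ be the set of $\delta<\kappa$ such that some non-free group of cardinality
less than $\kappa$ embeds in both $A/A_\delta$ and $B/B_\delta$. Condition (3.2)
says that $E$ is non-stationary, and this does not depend on the filtrations.

Assume (3.1), and suppose that a non-free group $H$ embeds in both $A$ and $B$.
Then $H$ is almost free of cardinality $\kappa$. The preimages of the $A_\alpha$
and those of the $B_\alpha$ form two $\kappa$-filtrations of $H$. So on a club they
have a common value $H_\delta$, and then $H/H_\delta$ embeds in both $A/A_\delta$
and $B/B_\delta$. By Theorem \ref{facts}(c), $E$ is stationary. Hence the two
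conditions are sufficient.

Clearly (3.1) is necessary. Suppose that (3.2) fails. By simultaneous recursion we
may choose the filtrations to be strictly increasing, to consist of pure subgroups,
and to be such that for $\delta\in E$ some non-free group embeds in both
$A_{\delta+1}/A_\delta$ and $B_{\delta+1}/B_\delta$. This group is torsion-free.
By the statements $(*)_\lambda$ with $\mu=\aleph_0$, it contains a copy of a core
group $H(\p_\delta)$.

Let $S$ be the set of non-zero limit ordinals in $E$. Lemma \ref{embed} provides
one regressive function $a$ for $A$ and another for $B$. By Lemma \ref{record} we
can record both of them, together with $q$. The group of the resulting gluing is
non-free and embeds in both $A$ and $B$.
\end{proof}

For (4.2) we use a version of Prikry forcing with interleaved collapses, which
comes from the work of Foreman and Woodin \cite{FW} and is presented in \cite{CDM}.
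Only the following properties matter.

\begin{theorem}\cite{FW,CDM}\label{prikry}
Suppose that $\mu$ is supercompact and $2^\mu=\mu^{+n}$ for some $n<\omega$. Then
there is a forcing with the $\mu^+$-chain condition after which $\mu$ is
$\aleph_\omega$ and is a strong limit cardinal.
\end{theorem}

\noindent We turn to the proof of Theorem \ref{indep}.

\begin{proof}
Claims 1 and 2 establish (4.2), and Claims 3 and 4 establish (4.1).

\claim{1} Let $\mu$ be a singular strong limit cardinal, let $\kappa=\mu^+$, and
let $\theta>\mu$ be regular. If there are $\theta$ pairwise almost disjoint
non-free groups of cardinality at most $\kappa$, then there are $\theta$ stationary
subsets of $\kappa$ with pairwise non-stationary intersections.

\pfclaim{1} Let $G^i$ $(i<\theta)$ be the groups. Up to isomorphism there are only
$\mu$ groups of cardinality less than $\mu$, and each non-free one embeds in at
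most one $G^i$. After discarding at most $\mu$ indices, we may assume that every
$G^i$ is $\mu$-free. By Theorem \ref{facts}(b), $G^i$ is then almost free of
cardinality $\kappa$. Fix a $\kappa$-filtration
$\langle G^i_\alpha:\alpha<\kappa\rangle$ of it.

By Theorem \ref{facts}(b) and (c), for stationarily many $\delta$ the group
$G^i/G^i_\delta$ has a non-free subgroup of cardinality less than $\mu$. The club
filter is $\kappa$-complete, so one such group $Q^i$ embeds in $G^i/G^i_\delta$ for
all $\delta$ in a stationary set $S_i$. For $\theta$ many indices the groups $Q^i$
are isomorphic. If $i\neq j$ are two of these, then $S_i\cap S_j$ is non-stationary
by Theorem \ref{crit}.

\claim{2} (4.2) holds.

\pfclaim{2} Start with a model $V$ of GCH in which $\mu$ is supercompact, and let
$\kappa=\mu^+$. Perform Laver's preparation \cite{La}, a forcing of cardinality
$\mu$ which makes the supercompactness of $\mu$ indestructible by $\mu$-directed
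closed forcing. Then add $\mu^{+4}$ Cohen subsets of $\mu$, and then apply Theorem
\ref{prikry}. The whole iteration has the $\kappa$-chain condition. In the
extension, $\mu=\aleph_\omega$ is a strong limit, $\kappa=\aleph_{\omega+1}$, and
$2^\kappa\geq\mu^{+4}=\kappa^{+3}$.

By Claim 1, it is enough to rule out $\kappa^{+3}$ stationary subsets of $\kappa$
with pairwise non-stationary intersections. We use an argument of the kind
introduced by Baumgartner \cite{Ba}. Suppose that a condition $p$ forces
$\langle\dot S_i:i<\kappa^{+3}\rangle$ to be such a family. By the chain condition,
for $i<j$ there is a club $C_{ij}\in V$ such that $p$ forces
$\dot S_i\cap\dot S_j\cap C_{ij}=\emptyset$. In $V$ there are $\kappa^+$ clubs of
$\kappa$, and the Erd\H os-Rado theorem gives
$\kappa^{+3}\to(\kappa^{++})^2_{\kappa^+}$. So there are a club $C$ and a set $I$
of cardinality $\kappa^{++}$ with $C_{ij}=C$ for all $i<j$ in $I$. Then $p$ forces
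the sets $\dot S_i\cap C$ $(i\in I)$ to be pairwise disjoint non-empty subsets of
$\kappa$. This is impossible, because cardinals above $\kappa$ are preserved.

\claim{3} Let $H$ and $H'$ be $\kappa$-free groups of gluings on $\kappa$ which
satisfy the hypotheses of Lemma \ref{sep}. If $R_\delta$ and $R'_\delta$ are almost
disjoint for all large $\delta$, then $H$ and $H'$ are almost disjoint.

\pfclaim{3} Condition (3.1) is clear. By Lemma \ref{sep}(c), for all $\delta$ in a
club we have $H/H_\delta\cong R_\delta\oplus X$ and
$H'/H'_\delta\cong R'_\delta\oplus X'$, with $X$ and $X'$ both $\kappa$-free.
Suppose that $Q$ has cardinality less than $\kappa$ and embeds in both quotients.
The induced map $Q\to X\oplus X'$ has free image, and its kernel embeds in both
$R_\delta$ and $R'_\delta$. So $Q$ is free if $\delta$ is large, and (3.2) holds.

\claim{4} (4.1) holds.

\pfclaim{4} First assume $V=L$, and let $\kappa=\aleph_{\omega+1}$. Take a non-free
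almost free group $G$ of cardinality $\kappa$ \cite{MS}, and take the set $S$, the
schemes and the labels from Claim 3 in the proof of Theorem \ref{core}. By
$\diamondsuit(S)$, there are $2^\kappa$ stationary subsets of $S$ with pairwise
bounded intersections. Glue along each of them. The resulting groups embed in $G$
by Lemma \ref{embed}, so they are $\kappa$-free. They are pairwise almost disjoint
by the preceding claim.

Now work in ZFC, and let $\mu=\aleph_m$ and $\kappa=\mu^+$. We may assume that
there are core schemes ${\bf q}_\nu$ $(\nu\in{}^{\kappa>}2)$ with $\mu$-gradings,
whose groups have cardinality $\mu$ and are pairwise almost disjoint. For $m=0$,
use the groups $\langle1/p:p\in P_\nu\rangle\leq{\bf Q}$, where the $P_\nu$ are
infinite sets of primes with finite pairwise intersections, as in \cite{KS}. For
$m>0$, use the induction hypothesis $\mathrm{D}(\mu)$ and Claim 3 in the proof of
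Theorem \ref{core}.

Let $S=\{\delta<\kappa:\cf\delta=\mu\}$. Given $f\in{}^\kappa2$, let $\p_\delta$ be
a copy of ${\bf q}_{f|\delta}$. Using Lemma \ref{record}, glue these schemes with
labels which record $\gamma$, and also some function $\Lambda\times\omega\to\mu$
which is injective on each $\Lambda_\delta\times\omega$. By the preceding claim,
$\mathrm{D}(\kappa)$ will follow once we know that each resulting group $H$ is
$\kappa$-free.

The images of the $L_\delta$ generate $H$. So let $\delta_\xi$ $(\xi<\mu)$ be
distinct members of $S$, and let $Y_\xi$ be generated by the images of the
$L_{\delta_\varepsilon}$ with $\varepsilon<\xi$. It suffices to show that each
$Y_{\xi+1}/Y_\xi$ is free. Put $\delta=\delta_\xi$. An element of $L_\delta$ maps
into $Y_\xi$ just when it lies in $K_\delta$ and its image under $\tau$ lies in
$\sum_{\varepsilon<\xi}\tau(K_{\delta_\varepsilon})$. Distinct members of
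$\Lambda_\delta\times\omega$ have distinct nodes. Hence
$Y_{\xi+1}/Y_\xi\cong L_\delta/K^*$, where $K^*$ is spanned by those $k_{\zeta,n}$,
$\zeta\in\Lambda_\delta$, whose node is also used by some $\delta_\varepsilon$ with
$\varepsilon<\xi$.

For such $(\zeta,n)$, the ordinal $\gamma(\zeta,n)$ lies in the ranges of both
$\eta_\delta$ and $\eta_{\delta_\varepsilon}$. These two ranges have fewer than
$\mu$ common points, and $\xi<\mu$. So the values $g_\delta(\zeta,n)$ concerned are
bounded by some $i<\mu$. Then $\pi_i$, followed by the coordinate projection
$K_\delta\to K^*$, is a retraction of $L_\delta$ onto $K^*$. Therefore
$L_\delta/K^*$ is free.
\end{proof}

\begin{corollary}
1. An $\aleph_1$-free group of cardinality at most $2^{\aleph_0}$ is free if and
only if it is almost disjoint from $\Z^\omega$.\hfil\break
2. For every family of pairwise almost disjoint non-free $\aleph_1$-free groups of
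cardinality at most $2^{\aleph_0}$, there is an equally large family of pairwise
almost disjoint non-free $\aleph_1$-separable pure subgroups of
$\Z^\omega$.\hfil\break
3. Every non-free Whitehead group contains, for some $\kappa$, a non-free
$\kappa$-separable Whitehead group of cardinality $\kappa$. If all pure Whitehead
subgroups of $\Z^\omega$ are free, then so are all Whitehead groups of cardinality
at most $2^{\aleph_0}$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{core}. Almost disjointness passes to subgroups. Whitehead groups
are $\aleph_1$-free, and their subgroups are Whitehead groups (see \cite{EM}).
\end{proof}

\vskip 10pt
\noindent{\bf Remark}: In part 3, the Whitehead groups may be replaced by any class
of $\aleph_1$-free groups which is closed under subgroups and isomorphism. This is
where it matters that the group in Theorem \ref{core} is a subgroup of the given
one.

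\end{document}
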